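\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\E{\mathbb E}
\newcommand\Vc{\mathcal V}
\newcommand\Xc{\mathcal X}
\newcommand\eff{\mathrm{eff}}

\title{A convexity proof of the bounds on genetic variation\\
in the Wright-Fisher graph model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

Kaj, Mugal and M\"uller showed that, in a multi-allele Wright-Fisher model
with boundary mutation, measures of genetic variation under directional
selection obey upper bounds of neutral form. We derive both parts of their
theorem from one observation: the equilibrium allele frequency spectrum,
multiplied by $y(1-y)$, is a convex function of the frequency $y$ above the
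entry frequency of mutants. Convexity takes one line, since substitutions
produce no net gain in fitness at equilibrium. The same argument gives bounds
for the exact stationary distribution at every population size, with no
asymptotic expansion. It also covers static fitness landscapes on which
detailed balance fails.

\subsection*{Keywords}

Wright-Fisher diffusion, boundary mutation, directional selection, allele
frequency spectrum, fitness flux, convexity

\section{Introduction}

Directional selection has two opposite effects on genetic variation. A
deleterious mutant contributes less to the diversity of a population than a
neutral one, and a beneficial mutant contributes more. Which effect prevails
depends on how often each kind of mutation arises, and at equilibrium these
proportions are themselves set by selection.

\citet{KMM} settled the question for a model in which allelic types are the
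vertices of a graph and polymorphisms are diffusions along its edges. Their
main result, Theorem~2 of that paper, has two parts. The first confines the
effective mutation rate to an interval that does not depend on selection. The
second bounds every nonnegative statistic of the derived allele frequency by
the corresponding neutral expression. Their proof expands the stationary
distribution for large population size and then treats the two parts
separately, each time by pairing opposite edges and applying detailed balance.
We know of no other proof.

In this note we sum over all edges first. The spectrum at frequency $y$ then
takes the form $2T(1-y)/(y(1-y))$, where $T$ is a positive combination of
scale functions. Under neutrality $T$ is linear, and under selection it is
convex. The second part of the theorem holds because a convex function lies
below its chord, and the first because its derivative increases.
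Theorem~\ref{thm:main} below is the result of \citet{KMM}, and its proof needs
only the identity \eqref{eq:flux} and Proposition~\ref{prop:convex}.
Theorem~\ref{thm:exact} gives the bounds for the process itself rather than
its large population approximation. No result of \citet{KMM} is used in either
proof.

The ingredients are familiar. The spectrum for a single selection coefficient
is classical, see e.g.\ \citet{SH}, and weighting it by $y(1-y)$ is a standard
device for the forward equation \citep{ESS}. The quantity that vanishes in
\eqref{eq:flux} is the fitness flux of \citet{ML}, and it is well known to be
zero at equilibrium. For substitution rates, a related comparison with
neutrality is due to \citet{SW}. The step added here is that zero fitness flux
makes $T$ convex, and that convexity gives the whole theorem.

\section{The Wright-Fisher graph model}

\subsection{Boundary mutation and directional selection}

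Let $\Vc$ be a finite set of at least two types, with mutation rates
$\lambda_{uv}\ge0$, $u\ne v$, and put $\lambda_u=\sum_v\lambda_{uv}$. The
edges of the graph are the ordered pairs with $\lambda_{uv}>0$, and sums over
$u,v$ run over these pairs. The graph is connected, and the reverse of an edge
is an edge. Each edge has a selection coefficient, with
$\gamma_{uv}=-\gamma_{vu}$.

Fix an entry frequency $x\in(0,1)$. The process $X$ stays in the monomorphic
state $u$ for an exponential time of rate $\lambda_u/x$, and then picks a
mutant type $v$ with probability $\lambda_{uv}/\lambda_u$. It moves through
the polymorphic states $(u,v,\xi_t)$, where
\begin{equation}\label{eq:sde}
 d\xi_t=\gamma\,\xi_t(1-\xi_t)\,dt+\sqrt{\xi_t(1-\xi_t)}\,dB_t,
 \qquad \xi_0=x,\quad \gamma=\gamma_{uv}.
\end{equation}
It returns to $u$ if $\xi$ is absorbed at $0$, and arrives at $v$ if $\xi$ is
absorbed at $1$.

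\subsection{Properties of the process}

\paragraph{Green's function}
The scale function and the fixation probability \citep{Kimura} of
\eqref{eq:sde} are
\[
 S_\gamma(s)=\int_0^s e^{-2\gamma t}\,dt,\qquad
 q_\gamma(s)=\frac{S_\gamma(s)}{S_\gamma(1)}.
\]
The expected time spent in $dy$ before absorption is $G_\gamma(x,y)\,dy$,
where, by the standard formula for one-dimensional diffusions
\citep[Section~15.3]{KT},
\begin{equation}\label{eq:green}
 G_\gamma(x,y)=\frac{2}{y(1-y)}\times
 \begin{cases}
  q_\gamma(x)\,S_\gamma(1-y), & x\le y,\\
  (1-q_\gamma(x))\,e^{2\gamma y}S_\gamma(y), & x\ge y.
 \end{cases}
\end{equation}

\paragraph{The boundary measure and the fitness flux}
Put $\omega_\gamma(x)=q_\gamma(x)/x$, and let
$\omega_\gamma=\omega_\gamma(0)=1/S_\gamma(1)$ be its limit at $x=0$. For
$0\le x<1$, let $\eta^x$ be the invariant distribution of the irreducible
Markov chain on $\Vc$ with jump rates $\lambda_{uv}\omega_{\gamma_{uv}}(x)$.
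Invariance says that the flow of substitutions
\[
 \varphi_{uv}=\eta^x_u\lambda_{uv}\,\omega_{\gamma_{uv}}(x)
 \qquad\text{satisfies}\qquad
 \sum_v\varphi_{uv}=\sum_v\varphi_{vu},\quad u\in\Vc.
\]
We consider two settings:
\begin{itemize}
\item[(a)] detailed balance, $\varphi_{uv}=\varphi_{vu}$ on every edge;
\item[(b)] a static fitness landscape, $\gamma_{uv}=F_v-F_u$ for some real
numbers $(F_u)$.
\end{itemize}
Setting (a) is that of \citet{KMM}, who define the boundary measure as the
solution of the detailed balance equations; see also
Section~\ref{sec:balance}. In both settings the fitness flux vanishes,
\begin{equation}\label{eq:flux}
 \sum_{u,v}\varphi_{uv}\gamma_{uv}=0.
\end{equation}
Indeed, under (a) the sum changes sign when $u$ and $v$ are interchanged, and
under (b) the coefficient of $F_u$ is the flow into $u$ minus the flow out of
$u$.

\subsection{Stationary distribution}

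This subsection is needed only for Theorem~\ref{thm:exact}. By
\eqref{eq:green}, $G_\gamma(x,y)$ is largest as a function of $x$ at $x=y$.
Jensen's inequality gives
$S_\gamma(y)/y=\int_0^1(e^{-2\gamma t})^y\,dt\le S_\gamma(1)^y$, and likewise
for $1-y$. Hence
\begin{equation}\label{eq:two}
 G_\gamma(x,y)\le
 \frac{2}{S_\gamma(1)}\,\frac{S_\gamma(y)}{y}\,\frac{S_\gamma(1-y)}{1-y}\le2.
\end{equation}

\begin{proposition}\label{prop:stat}
The process $X$ has a unique stationary distribution $\mu$. With $\Omega$ the
normalizing constant, it is given by
\[
 \mu(u)=\frac{\eta^x_u}{\Omega},\qquad
 \mu(u,v,dy)=\frac{\eta^x_u\lambda_{uv}}{\Omega}\,
 \frac{G_{\gamma_{uv}}(x,y)}{x}\,dy.
\]
\end{proposition}

\begin{proof}
Call a holding period together with the ensuing polymorphic phase a round. A
round begun at $u$ spends mean time $x/\lambda_u$ at $u$ and mean time
$(\lambda_{uv}/\lambda_u)G_{\gamma_{uv}}(x,y)\,dy$ in $(u,v,dy)$. The initial
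vertices of successive rounds form an irreducible chain with transition
probabilities $P_{uv}=\lambda_{uv}q_{\gamma_{uv}}(x)/\lambda_u$, $v\ne u$.
Since $\eta^x_u\lambda_uP_{uv}=x\varphi_{uv}$, the measure
$(\eta^x_u\lambda_u)$ is invariant for this chain. In a cycle between two of
its visits to a fixed vertex, the mean number of rounds begun at $u$ is
therefore proportional to $\eta^x_u\lambda_u$. Multiplying, we find that the
mean occupation measure of a cycle is proportional to $\mu$.

The cycles are independent and identically distributed. Their length has
finite mean by \eqref{eq:two}, and it has a density because a cycle starts
with an independent exponential time. For a regenerative process with these
two properties, the law at time $t$ converges in total variation to the
normalized mean occupation measure of a cycle
\citep[Section~VI.1]{Asmussen}. This holds for every initial distribution,
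which proves the claim.
\end{proof}

\begin{remark}
Under (a), this distribution is obtained by a generator computation in
\citet[Theorem~1]{KMM}, where the factor $1/x$ is inserted at the scaling
step. For diffusions with holding and jumping on a domain, see \citet{PL}.
\end{remark}

\section{Multiple loci and large population size}\label{sec:scaling}

Consider $L$ independent loci with common mutation rates
$\lambda_{uv}=\theta_{uv}/L$ and individual selection coefficients
$\gamma^j_{uv}$. A superscript $j$ refers to locus $j$. Let
$\theta_u=\sum_v\theta_{uv}$, with smallest and largest values $\theta_{\min}$
and $\theta_{\max}$. For a measurable function $f\ge0$ on $(0,1)$, let
$\langle\Xc_\infty,f\rangle$ be the sum of $f$ over the derived allele
frequencies at the polymorphic loci, in equilibrium. Monomorphic loci
contribute $f(0)=0$.

The theorem of \citet{KMM} concerns the dominant terms of $\mu$ for $x=1/N$,
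with all other parameters fixed and $N$ large. We record these terms as
definitions, since their accuracy plays no part in the proof. The boundary
measure is $\eta=\eta^0$, and the normalizing constant of a locus is
\begin{equation}\label{eq:Omega}
 \Omega_N=1+2\sum_{u,v}\eta_u\lambda_{uv}(1+\ln N+K_{\gamma_{uv}}),\qquad
 K_\gamma=\omega_\gamma\int_0^1e^{-2\gamma s}\ln\frac{1-s}{s}\,ds.
\end{equation}
(In that paper the integrand is $(-\ln s)(e^{-2\gamma s}-e^{-2\gamma(1-s)})$;
replace $s$ by $1-s$ in the second term.) The scaled expectation, in which
frequencies below $1/N$ enter through the limit $f(0+)$, is
\begin{equation}\label{eq:EN}
 \E_N\langle\Xc_\infty,f\rangle
 =\sum_{j=1}^L\sum_{u,v}\frac{2\eta^j_u\lambda_{uv}}{\Omega^j_N}
 \Big\{f(0+)+\int_{1/N}^1 f(y)\,\frac{q_{\gamma^j_{uv}}(1-y)}{y(1-y)}\,dy\Big\}.
\end{equation}
The mean and effective mutation rates are
\begin{equation}\label{eq:theta}
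 \widehat\theta^j=\sum_u\eta^j_u\theta_u,\qquad
 \widehat\theta=\frac1L\sum_{j=1}^L\widehat\theta^j,\qquad
 \widehat\theta_\eff=\frac1L\sum_{j=1}^L\frac{\widehat\theta^j}{\Omega^j_N}.
\end{equation}
The convention that $N$ is large is used only to ensure that the edge weights
$1+\ln N+K_{\gamma_{uv}}$ in \eqref{eq:Omega} are nonnegative, so that
$\Omega_N\ge1$.

\begin{remark}
This adds no restriction to those of \citet{KMM}. Their approximate density
carries the factor $N-\omega_{\gamma_{uv}}$ on $(0,1/N)$, so it is nonnegative
only if $N\ge\omega_{\gamma_{uv}}$ on every edge. In that case the probability
density $p(s)=\omega_\gamma e^{-2\gamma s}$, which lies between
$\omega_\gamma$ and $\omega_{-\gamma}$, is at most $N$, and
$\ln N+K_\gamma\ge\int_0^1p(s)\ln(N(1-s))\,ds\ge N\int_0^{1/N}\ln(Nt)\,dt=-1$.
\end{remark}

\section{Bounds on genetic variation under directional selection}

\subsection{Convexity}

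For a single locus and $0\le x<1$, define
\[
 T(s)=\sum_{u,v}\varphi_{uv}\,S_{\gamma_{uv}}(s),\qquad 0\le s\le1.
\]

\begin{proposition}\label{prop:convex}
Under (a) or (b), $T$ is convex. Since $T(0)=0$, both $T'(s)$ and $T(s)/s$ are
nondecreasing.
\end{proposition}

\begin{proof}
From $S_\gamma'=1-2\gamma S_\gamma$ we get
$S_\gamma''=-2\gamma+4\gamma^2S_\gamma$. By \eqref{eq:flux},
\[
 T''=4\sum_{u,v}\varphi_{uv}\,\gamma_{uv}^2\,S_{\gamma_{uv}}\ge0.\qedhere
\]
\end{proof}

\subsection{Upper bounds for allele frequency statistics}

\begin{theorem}\label{thm:main}
In the model of Section~\ref{sec:scaling}, let each locus satisfy (a) with
$x=0$, or (b).
\begin{itemize}
\item[1)] The mutation rates satisfy
\[
 \frac{\theta_{\min}}{1+2L^{-1}(1+\ln N)\theta_{\min}}
 \le\widehat\theta_\eff\le\widehat\theta\le\theta_{\max}.
\]
\item[2)] If $f\ge0$ has a limit $f(0+)$, then
\[
 0\le\E_N\langle\Xc_\infty,f\rangle
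 \le2\widehat\theta_\eff\Big\{f(0+)+\int_{1/N}^1\frac{f(y)}{y}\,dy\Big\}
 \le2\widehat\theta\,\Big\{f(0+)+\int_{1/N}^1\frac{f(y)}{y}\,dy\Big\}.
\]
If in addition $\int_0^1y^{-1}f(y)\,dy<\infty$, then
\begin{equation}\label{eq:integrable}
 \E_N\langle\Xc_\infty,f\rangle
 \le2\widehat\theta_\eff\int_0^1\frac{f(y)}{y}\,dy
 \le2\widehat\theta\int_0^1\frac{f(y)}{y}\,dy.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Fix a locus $j$ and take $x=0$. Then
$T=\sum_{u,v}\eta_u\lambda_{uv}\,q_{\gamma_{uv}}$ and
$T(1)=\widehat\theta^j/L$.

1) The function $\ln((1-s)/s)$ is positive for $s<1/2$ and negative for
$s>1/2$. As $T'$ is nondecreasing,
\[
 \sum_{u,v}\eta_u\lambda_{uv}K_{\gamma_{uv}}
 =\int_0^1T'(s)\ln\frac{1-s}{s}\,ds
 \le T'(\tfrac12)\int_0^1\ln\frac{1-s}{s}\,ds=0.
\]
Thus
\begin{equation}\label{eq:Omegabound}
 1\le\Omega^j_N\le1+c\,\widehat\theta^j,\qquad c=2L^{-1}(1+\ln N).
\end{equation}
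The claim follows from \eqref{eq:theta}, because
$\theta_{\min}\le\widehat\theta^j\le\theta_{\max}$ and $t/(1+ct)$ increases
with $t$.

2) As $T(s)/s\le T(1)$, the contribution of locus $j$ to \eqref{eq:EN} is
\[
 \frac{2}{\Omega^j_N}\Big\{T(1)f(0+)
 +\int_{1/N}^1\frac{f(y)}{y}\,\frac{T(1-y)}{1-y}\,dy\Big\}
 \le\frac{2\widehat\theta^j}{L\Omega^j_N}
 \Big\{f(0+)+\int_{1/N}^1\frac{f(y)}{y}\,dy\Big\},
\]
and it is nonnegative. Sum over $j$ and use
$\widehat\theta_\eff\le\widehat\theta$. If $f(y)/y$ is integrable, then
$f(0+)=0$, which gives \eqref{eq:integrable}.
\end{proof}

\subsection{The bounds without approximation}

For the process itself the constant $K_\gamma$ is not needed, and the first
part of the theorem reduces to the case $f=1$ of the second. Write $\E$ for
expectation under the stationary distributions of
Proposition~\ref{prop:stat}.

\begin{theorem}\label{thm:exact}
Let $N>1$ be arbitrary, put $x=1/N$, and let each locus satisfy (a) with this
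$x$, or (b). Define the rates \eqref{eq:theta} with the exact $\eta^x$ and
$\Omega$ in place of $\eta$ and $\Omega_N$. Then part 1) of
Theorem~\ref{thm:main} holds, and for every measurable $f\ge0$,
\[
 \E\langle\Xc_\infty,f\rangle
 \le2\widehat\theta_\eff
 \Big\{N\int_0^{1/N}f(y)\,dy+\int_{1/N}^1\frac{f(y)}{y}\,dy\Big\}
 \le2\widehat\theta_\eff\int_0^1\frac{f(y)}{y}\,dy.
\]
\end{theorem}

\begin{proof}
At locus $j$, the derived allele frequency has density $\rho/\Omega$ on
$(0,1)$, where
\[
 \rho(y)=\frac1x\sum_{u,v}\eta^x_u\lambda_{uv}G_{\gamma_{uv}}(x,y),\qquad
 \Omega=1+\int_0^1\rho(y)\,dy.
\]
By \eqref{eq:two}, $x\rho(y)\le2\widehat\theta^j/L$ for all $y$. For $y\ge x$,
\eqref{eq:green} gives $y\rho(y)=2T(1-y)/(1-y)$. This is nonincreasing in $y$
by Proposition~\ref{prop:convex}, hence at most $x\rho(x)$. Therefore
\[
 \rho(y)\le\frac{2\widehat\theta^j}{L\max(x,y)},\qquad 0<y<1.
\]
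Integration gives \eqref{eq:Omegabound} for $\Omega$, and hence part 1).
Integration against $f/\Omega$ and summation over $j$ give the remaining
bounds.
\end{proof}

\begin{corollary}
In either theorem, suppose that $\theta_u=\theta$ for all $u$. The expected
number of polymorphic loci is at most $2\theta(1+\ln N)$, the expected number
of segregating loci in a sample of size $m$ is at most
$2\theta\sum_{k=1}^{m-1}1/k$, and the expected pairwise diversity per locus is
at most $2\theta/L$.
\end{corollary}

\begin{proof}
Here $\widehat\theta_\eff\le\widehat\theta=\theta$. Take $f(y)=1$,
$f(y)=1-y^m-(1-y)^m$ and $f(y)=2y(1-y)/L$.
\end{proof}

\section{Discussion}

\subsection{Comparison with the original proof}

For part 1), \citet{KMM} determine the sign and parity of $K_\gamma$ and
regroup the sum over unordered pairs of types. For part 2), they split off a
remainder on every edge, regroup again, apply detailed balance, and arrive at
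an inequality between hyperbolic sines. Proposition~\ref{prop:convex} replaces
both arguments. Their final inequality is the closest precedent for it: a pair
of opposite edges in detailed balance contributes a multiple of
$\sinh(2\gamma s)/\gamma$ to $T$, and the inequality says that this function
lies below its chord. The proof of Theorem~\ref{thm:exact} leads from the
definition of the process to the bounds, and it also dispenses with the
generator computation and the expansion in $N$.

As in the original theorem, $\widehat\theta$ depends on selection when the
rates $\theta_u$ differ. The bounds are thus consistent with the increase in
diversity that can occur when weak selection opposes a mutation bias
\citep{MC}.

\subsection{The role of detailed balance}\label{sec:balance}

\citet{KMM} present detailed balance as a consequence of
$\gamma_{uv}=-\gamma_{vu}$. On a graph with cycles it is an additional
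hypothesis, since even neutral mutation can carry a flow around a cycle
\citep{BT}. Setting (b) shows that the hypothesis can be dropped for a static
fitness landscape, whatever the mutation rates.

It cannot be dropped for general antisymmetric coefficients. Take $L=1$ and
three types on a circle. Let clockwise mutations have rate $a$ and coefficient
$\gamma>0$, and let anticlockwise mutations have rate $b\in(0,a)$ and
coefficient $-\gamma$. The invariant distribution is uniform, and for $x=0$ we
have $T=aq_\gamma+bq_{-\gamma}$. Since $q_{-\gamma}(s)=1-q_\gamma(1-s)$ and
$q_\gamma(s)>s$ on $(0,1)$,
\[
 2\int_0^1T(s)\,ds=a+b+2(a-b)\int_0^1(q_\gamma(s)-s)\,ds>a+b.
\]
For $f(y)=y(1-y)$, the first inequality in \eqref{eq:integrable} would read
$2\int_0^{1-1/N}T(s)\,ds\le a+b$, which is false for all large $N$. In this
example beneficial substitutions circulate indefinitely, and the fitness flux
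is positive.

\end{document}
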